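\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\e{\varepsilon}

\title[Exact invariant two-forms]
{On the Absence of Exact Invariant Two-Forms for Anosov Symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

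\begin{document}

\begin{abstract}
We show that an Anosov symplectomorphism of a torus with totally irreducible
linearization preserves no non-zero continuous exact $2$-form. In particular,
the symplecto-rigidity conjecture of Gogolev and Rodriguez Hertz holds for every
map in these homotopy classes, in every dimension, with no bunching condition
and no closeness to a linear map.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to M$ be a diffeomorphism of a closed manifold preserving a symplectic
form $\omega$. Following \cite{GRH26}, we call $f$ \emph{symplecto-rigid} if
$\omega$ is the only continuous $f$-invariant symplectic form in its cohomology
class. Non-degeneracy is a $C^0$-open condition, so this amounts to saying that
every continuous exact $f$-invariant $2$-form is zero.

In 1995, Hamenst\"adt \cite{Ham95} studied the analogous question for geodesic
flows in negative curvature with $C^1$ Anosov splitting. She proved that if
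$\eta$ is a $C^1$ one-form and $d\eta$ is invariant, then $d\eta$ is
proportional to the differential of the contact form. For diffeomorphisms, Fang
settled the algebraic case in 2003.

\begin{thm}[\cite{Fang03}]\label{thm Fang}
A hyperbolic automorphism of a nilmanifold preserves no non-zero smooth exact
$2$-form.
\end{thm}

The proof also applies to continuous forms, as observed in \cite{GRH26}. Foulon
and Hasselblatt \cite{FH10} later treated forms with Lipschitz primitives, again
for algebraic systems. In 2026, Gogolev and Rodriguez Hertz used this property
to improve the regularity of conjugacies, and they proposed that it needs no
algebraic structure.

\begin{conj}[{\cite[Conjecture 1.1]{GRH26}}]\label{conj}
Every Anosov symplectomorphism is symplecto-rigid.
\end{conj}

Here we consider Conjecture \ref{conj} on tori. The \emph{linearization} of a
diffeomorphism $f:\TT^d\to\TT^d$ is the matrix $A=f_*\in{\rm GL}(d,\ZZ)$. It is
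\emph{totally irreducible} if the characteristic polynomial of $A^k$ is
irreducible over $\QQ$ for every $k\geq1$. Equivalently, $A$ is irreducible and
no quotient of two distinct eigenvalues is a root of unity. For continuous
forms, closedness and exactness are understood in the sense of distributions,
and \emph{symplectic} means closed and non-degenerate.

\begin{maintheorem}\label{main}
Let $f:\TT^{2n}\to\TT^{2n}$ be a $C^1$ Anosov diffeomorphism with totally
irreducible linearization. Assume that $f$ preserves a continuous symplectic
form $\omega$. Then every continuous exact $f$-invariant $2$-form is zero. In
particular, $f$ is symplecto-rigid.
\end{maintheorem}

\begin{rmk}\label{rmk compare}
To our knowledge, Conjecture \ref{conj} was previously established in the
following cases.
\begin{itemize}
\item Automorphisms of nilmanifolds, by Theorem \ref{thm Fang}.
\item Symplectomorphisms of $\TT^4$ which are $C^1$-close to an automorphism
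\cite[Theorem 1.2 and Addendum 1.3]{GRH26}.
\item A $C^1$-residual set of Anosov symplectomorphisms
\cite[Theorem 1.4]{GRH26}.
\end{itemize}
Theorem \ref{main} applies to whole homotopy classes in all dimensions, and its
only hypothesis beyond those of the conjecture concerns the homotopy class. It
does not prove the conjecture in full. Other linearizations and other manifolds
are not covered (see Remark \ref{rmk limit}), whereas the three results above
need no irreducibility.
\end{rmk}

The first application is a rigidity statement for conjugacies. Recall that $f$
is \emph{$2$-pinched} if, for some $k\geq 1$,
$\|Df^k|_{E^u_f(x)}\|<\|(Df^k|_{E^u_f(x)})^{-1}\|^{-2}$ at every point $x$.

\begin{maincor}\label{cor conj}
Let $f$ and $\omega$ be as in Theorem \ref{main}.
\begin{enumerate}
\item A continuous closed $f$-invariant $2$-form is determined by its cohomology
class. These forms span a space of dimension at most $n$.
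\item Let $g$ be a diffeomorphism preserving a continuous symplectic form
$\omega'$ cohomologous to $\omega$. If $h$ is a $C^1$ diffeomorphism homotopic
to the identity with $h\circ f=g\circ h$, then $h^*\omega'=\omega$.
\item If moreover $f$, $g$ and $\omega=\omega'$ are $C^\infty$, and $f$ and $g$
are $2$-pinched, then $h$ is $C^\infty$.
\end{enumerate}
\end{maincor}

The second application is a non-linear counterpart, in class $C^1$, of the
rigidity of algebraic suspension flows in \cite{FH10}.

\begin{maincor}\label{cor flow}
Let $f$ be as in Theorem \ref{main} and $C^\infty$, and consider its suspension
flow with a $C^\infty$ roof function $r>0$. If the sum of the strong stable and
strong unstable bundles of this flow is $C^1$, then $r$ is cohomologous to a
constant.
\end{maincor}

Let us describe the proof. An exact invariant form $\beta$ is encoded by a
H\"older function $\rho$ over the linear map $A$, and we must show that $\rho$
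is cohomologous to a constant. Without bunching, the holonomies of $f$ need not
be differentiable, and we have no control of the rank of $\beta$. We therefore
use only maximum principles, in three steps:
\begin{enumerate}[label=(\roman*)]
\item all the forms $\omega+t\beta$ are symplectic, so the
$(\omega+t\beta)$-area of an $su$-rectangle has no local maximum as a function
of the unstable side;
\item when $t$ and the stable side tend to infinity together, $\omega$
contributes just a linear function, which we can prescribe, and this forces a
convexity property on the maximum sets of the cycle functions of $\rho$;
\item a set with this property carries a stationary martingale whose backward
iterates equidistribute, which is impossible if $\rho$ has two different
periodic averages.
\end{enumerate}
Step (i) adapts known arguments. The computation with powers of $\omega+t\beta$
is done in \cite{GRH26} for $\TT^4$. Shrinking the stable side and then choosing
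an unstable side of the same length is the argument of \cite[Section 2]{Go26}
for contact flows, which rests on an estimate of Liverani \cite{Li04}. The cycle
functions are instances of the periodic cycle functionals of Katok and Kononenko
\cite{KK96}. Step (iii) is modelled on the theorems of Franks \cite{Fr77} and
Ma\~n\'e \cite{Ma78} on invariant sets containing smooth or rectifiable arcs,
with a martingale in place of the arc. We have not seen step (ii), or this use
of martingales, elsewhere.

\medskip\noindent\textbf{Organization of this paper.}
Section \ref{sec pre} attaches a H\"older function to each closed invariant
$2$-form and reduces Theorem \ref{main} to two statements, Theorems
\ref{thm balanced} and \ref{thm linear}. The former is proved in Section
\ref{sec max}, which contains steps (i) and (ii). The latter is proved in
Section \ref{sec mart}, which contains step (iii). The two corollaries are
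derived in Section \ref{sec app}.

\section{Preliminaries}\label{sec pre}

Throughout, $d=2n$ and $f$ is a $C^1$ Anosov diffeomorphism of $\TT^d$ with
splitting $E^s_f\oplus E^u_f$ and linearization $A$. No irreducibility is
assumed unless stated. We use the same letter for a point of $\RR^d$ and for its
projection to $\TT^d$.

\subsection{The linear model}

By the theorem of Franks and Manning, $A$ is hyperbolic and $f$ is conjugate to
$A$ by a homeomorphism homotopic to the identity. This conjugacy and its inverse
are H\"older continuous; see \cite[Theorems 18.6.1 and 19.1.2]{KH95}. Hence $f$
is transitive, and there are a lift $F$ of $f$ and a locally H\"older
homeomorphism $\phi:\RR^d\to\RR^d$ such that
\[
F\circ\phi=\phi\circ A,\qquad \psi:=\phi-{\rm Id}\ \text{ is $\ZZ^d$-periodic}.
\]
Let $\RR^d=E^s\oplus E^u$ be the hyperbolic splitting of $A$, and write
$y=y^s+y^u$ accordingly. The map $\phi$ sends the affine spaces $x+E^s$ and
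$x+E^u$ onto the stable and unstable leaves of $F$. So each stable leaf meets
each unstable leaf exactly once. If $w\in E^s$ or $w\in E^u$ tends to $0$, then
the leafwise distance from $\phi(x)$ to $\phi(x+w)$ tends to $0$, uniformly in
$x$.

Denote by $B^{s}(r)$ and $B^u(r)$ the open balls of radius $r$ about $0$ in
$E^s$ and $E^u$. The projection of $E^s$ is dense in the compact space $\TT^d$.
Thus for every $r>0$ there is $C(r)>0$ such that
\begin{equation}\label{eq dense}
\RR^d=\ZZ^d+B^u(r)+B^s(C(r)).
\end{equation}

\subsection{Continuous closed forms}

Let $\alpha$ be a continuous closed $2$-form on $\TT^d$. Its average
$\Omega_\alpha$ is a constant form representing its cohomology class, so
$\alpha$ is exact if and only if $\Omega_\alpha=0$. Let $G$ be the Green
operator of the flat torus. Since $d^*G$ is a convolution with an integrable
kernel, the one-form $\zeta=d^*G\alpha$ is continuous, and
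$d\zeta=\alpha-\Omega_\alpha$. On $\RR^d$ we put
\[
\lambda_\alpha=\tfrac12\Omega_\alpha(y,dy)+\zeta .
\]
Mollification commutes with $d$ and converges uniformly on continuous forms.
This gives
\begin{equation}\label{eq Stokes}
\int_\Sigma\alpha=\int_{\partial\Sigma}\lambda_\alpha
\quad\text{for every $C^1$ two-chain $\Sigma$ in $\RR^d$},
\qquad\text{and}\qquad
\int_{\TT^d}\alpha^n=\int_{\TT^d}\Omega_\alpha^n .
\end{equation}
In particular, the class of $\alpha$ can be computed on $C^1$ cycles, and it is
natural under $C^1$ diffeomorphisms.

Suppose that $f^*\alpha=\alpha$. Then $A^*\Omega_\alpha=\Omega_\alpha$. By
contraction, $E^s_f$ and $E^u_f$ are isotropic for $\alpha$, and $E^s$ and $E^u$
are isotropic for $\Omega_\alpha$. If $\alpha$ is symplectic, then
$\Omega_\alpha$ is non-degenerate by \eqref{eq Stokes}. In that case $\alpha$
pairs $E^s_f$ with $E^u_f$, and $\Omega_\alpha$ pairs $E^s$ with $E^u$,
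non-degenerately.

\begin{lem}\label{lem pencil}
Let $\omega$ and $\beta$ be continuous $f$-invariant $2$-forms, with $\omega$
symplectic and $\beta$ exact. Then $\omega+t\beta$ is symplectic for every
$t\in\RR$.
\end{lem}

\begin{proof}
Write $(\omega+t\beta)^n=J_t\,\omega^n$. The function $J_t$ is continuous and
$f$-invariant, hence constant. By \eqref{eq Stokes}, the forms
$(\omega+t\beta)^n$ and $\omega^n$ have the same non-zero integral. So $J_t=1$.
\end{proof}

\subsection{Cycle functions}

Let $\rho:\TT^d\to\RR$ be H\"older continuous with exponent $\tau>0$. For
$x\in\TT^d$, $v\in E^s$, $u\in E^u$ and $\gamma\in\ZZ^d$, define
\begin{align*}
T_\rho(x;v,u)&=\sum_{k\in\ZZ}\Big[\rho(A^k(x+v+u))-\rho(A^k(x+u))
-\rho(A^k(x+v))+\rho(A^kx)\Big],\\
\cA^\rho_\gamma(x)&=\sum_{k\in\ZZ}\Big[\rho(A^k(x+\gamma^s))-\rho(A^kx)\Big].
\end{align*}
We call $\cA^\rho_\gamma$ the \emph{cycle function} of $\rho$ and $\gamma$.

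\begin{lem}\label{lem cycle}
Both series converge absolutely to continuous functions. Moreover:
\begin{enumerate}
\item for every $R>0$, we have $T_\rho(x;v,u)\to0$ as $u\to0$, uniformly in
$x\in\TT^d$ and $|v|\leq R$;
\item $T_\rho(x;\gamma^s,u)=\cA^\rho_\gamma(x+u)-\cA^\rho_\gamma(x)$ and
$T_\rho(x;v,-\gamma^u)=\cA^\rho_\gamma(x+v)-\cA^\rho_\gamma(x)$;
\item $\cA^\rho_{\gamma+\delta}(x)=\cA^\rho_\gamma(x)+\cA^\rho_\delta(x+\gamma^s)$
for all $\gamma,\delta\in\ZZ^d$;
\item $|\cA^\rho_\gamma|\leq C\log(2+|\gamma|)$, where $C$ is independent of
$\gamma$;
\item if $\rho=c+g\circ A-g$ with $c\in\RR$ and $g$ continuous, then $T_\rho=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $k$-th term of $T_\rho$ is at most $C\min\{|A^kv|,|A^ku|\}^\tau$ in absolute
value. This gives convergence, continuity and (1). Since
$\gamma^s\equiv-\gamma^u$ modulo $\ZZ^d$, the $k$-th term of $\cA^\rho_\gamma$
is at most $C\min\{1,|A^k\gamma^s|,|A^k\gamma^u|\}^\tau$ in absolute value. This
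gives convergence, continuity and (4). Items (2) and (3) hold term by term. In
(5) the series telescopes, and the boundary terms tend to $0$ because $g$ is
uniformly continuous.
\end{proof}

\subsection{Areas of $su$-rectangles}

Let $\alpha$ be a continuous closed $f$-invariant $2$-form, and put
$\lambda=\lambda_\alpha$. By \eqref{eq Stokes}, the form $F^*\lambda-\lambda$
has zero integral over all piecewise $C^1$ loops. So it equals $dS$ for a $C^1$
function $S$ on $\RR^d$.

Consequently, the integral of $\lambda$ over a loop does not change under $F$. A
loop in a stable or unstable leaf can be made arbitrarily short by iteration, so
its integral is zero by \eqref{eq Stokes}. Thus the integral of $\lambda$ along
a path in a leaf depends only on the endpoints. For $x\in\RR^d$, $v\in E^s$ and
$u\in E^u$, let $R_\alpha(x;v,u)$ be the integral of $\lambda$ over the loop
\[
\phi(x)\to\phi(x+v)\to\phi(x+v+u)\to\phi(x+u)\to\phi(x),
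\]
whose sides lie in stable and unstable leaves. It is the $\alpha$-area of any
$C^1$ chain bounded by this loop, so it is linear in $\alpha$.

\begin{prop}\label{prop area}
There is a H\"older function $\rho_\alpha:\TT^d\to\RR$ such that
\[
R_\alpha(x;v,u)=\Omega_\alpha(v,u)+T_{\rho_\alpha}(x;v,u).
\]
In particular, $R_\alpha$ is continuous and $\ZZ^d$-periodic in $x$, and
\begin{equation}\label{eq R}
R_\alpha(Ax;Av,Au)=R_\alpha(x;v,u),\quad
R_\alpha(x;v,u+u')=R_\alpha(x;v,u)+R_\alpha(x+u;v,u').
\end{equation}
\end{prop}

\begin{proof}
Put $\Omega=\Omega_\alpha$ and $b(x)=\frac12\Omega(x,\psi(x))$. For
$w\in E^s\cup E^u$, let
\[
c(x,w)=\int_{\phi(x)}^{\phi(x+w)}\lambda-\tfrac12\Omega(x,w)-b(x+w)+b(x),
\]
where the integral is taken along the leaf. Replacing $x$ by $x+m$ with
$m\in\ZZ^d$ adds $\frac12\Omega(m,w+\psi(x+w)-\psi(x))$ to the integral and
subtracts the same amount from the other terms. So $c$ is periodic in $x$. It
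follows that $c(x,w)\to0$ as $w\to0$, uniformly in $x$. Summing over the four
sides of the loop, we get
\begin{equation}\label{eq four}
R_\alpha(x;v,u)=\Omega(v,u)+c(x,v)+c(x+v,u)-c(x+u,v)-c(x,u).
\end{equation}

The function $\rho=S\circ\phi-b\circ A+b$ is locally H\"older on $\RR^d$. Since
$A^*\Omega=\Omega$, it satisfies
\begin{equation}\label{eq cob}
c(Ax,Aw)-c(x,w)=\rho(x+w)-\rho(x).
\end{equation}
Iterating \eqref{eq cob} forwards for $v\in E^s$ and backwards for $u\in E^u$
gives
\[
c(x,v)=-\sum_{k\geq0}\big[\rho(A^k(x+v))-\rho(A^kx)\big],\qquad
c(x,u)=\sum_{k<0}\big[\rho(A^k(x+u))-\rho(A^kx)\big].
\]
By \eqref{eq four}, $R_\alpha-\Omega$ is therefore given by the series defining
$T_\rho$.

It remains to make $\rho$ periodic. The left side of \eqref{eq cob} is periodic
in $x$. So for $m\in\ZZ^d$ the function $\rho(x+m)-\rho(x)$ is invariant under
translations by $E^s$ and by $E^u$, and hence is constant. Thus $\rho$ is the
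sum of a periodic H\"older function $\rho_\alpha$ and a linear function. The
linear function contributes zero to each term of the series.
\end{proof}

\begin{lem}\label{lem small}
Let $x_j\in\RR^d$, let $v_j\in E^s$ and $u_j\in E^u$ tend to $0$, and let
$\e_j>0$ tend to $0$. Assume that $p_j=\phi(x_j)$ converges in $\TT^d$ to a
point $p$, and that
\[
\frac{\phi(x_j+v_j)-p_j}{\e_j}\to e,\qquad\frac{\phi(x_j+u_j)-p_j}{\e_j}\to e'.
\]
Then $e\in E^s_f(p)$, $e'\in E^u_f(p)$ and
$\e_j^{-2}R_\alpha(x_j;v_j,u_j)\to\alpha_p(e,e')$.
\end{lem}

\begin{proof}
Rescale by $y\mapsto(y-p_j)/\e_j$. The bundles $E^s_f$ and $E^u_f$ are
continuous. So, on bounded sets, the rescaled stable and unstable plaques
converge in $C^1$ to affine spaces parallel to $E^s_f(p)$ and $E^u_f(p)$. This
gives the first two assertions.

By transversality, the unstable plaque of $\phi(x_j+v_j)$ and the stable plaque
of $\phi(x_j+u_j)$ meet at a point whose rescaling tends to $e+e'$. This point
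is $\phi(x_j+v_j+u_j)$, because the two leaves meet only once. Hence the four
sides can be chosen so that, after rescaling, they converge in $C^1$ to the
sides of the parallelogram with vertices $0,e,e+e',e'$. The rescaled forms,
divided by $\e_j^2$, converge uniformly on bounded sets to the constant form
$\alpha_p$. Integrating over the cone from $p_j$ to the loop gives the limit.
\end{proof}

\subsection{Reduction of Theorem \ref{main}}

\begin{defn}
A non-empty compact set $K\subset\TT^d$ is \emph{balanced} if, for every
$x\in K$, the origin lies in the convex hull of
\[
\Sigma_K(x)=\{u\in E^u\ |\ |u|=1,\ x+u\in K\}.
\]
\end{defn}

Let $M_\gamma(\rho)\subset\TT^d$ be the set where $\cA^\rho_\gamma$ attains its
maximum. The first of the next two results holds for every linearization. The
second concerns linear maps only.

\begin{thm}\label{thm balanced}
Assume that $f$ preserves a continuous symplectic form $\omega$ and a continuous
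exact $2$-form $\beta$. Then $M_\gamma(\rho_\beta)$ is balanced for every
$\gamma\in\ZZ^d$.
\end{thm}

\begin{thm}\label{thm linear}
Let $A$ be a totally irreducible hyperbolic automorphism of $\TT^d$, and let
$\rho$ be a H\"older function. If $M_\gamma(\rho)$ is balanced for every
$\gamma\in\ZZ^d$, then $\rho=c+g\circ A-g$ for a constant $c$ and a continuous
function $g$.
\end{thm}

Granting these two results, the main theorem follows quickly.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ be continuous, exact and $f$-invariant. By Theorems
\ref{thm balanced} and \ref{thm linear}, the function $\rho_\beta$ is
cohomologous to a constant. Since $\Omega_\beta=0$, Lemma \ref{lem cycle}(5) and
Proposition \ref{prop area} give $R_\beta=0$.

Take $p\in\TT^d$, $e\in E^s_f(p)$ and $e'\in E^u_f(p)$. Apply Lemma
\ref{lem small} to points on two curves through $p$, one in the stable leaf with
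velocity $e$ and one in the unstable leaf with velocity $e'$. We get
$\beta_p(e,e')=0$. Both bundles are also isotropic for $\beta$, so $\beta=0$.
\end{proof}

\section{Maximum principles along unstable leaves}\label{sec max}

This section is devoted to Theorem \ref{thm balanced}. We write $\cA_\gamma$ for
$\cA_\gamma^{\rho_\beta}$, and we put $\sigma=\rho_\omega$ and
$\Omega=\Omega_\omega$.

\subsection{Symplectic areas have no local maximum}

\begin{prop}\label{prop nomax}
Let $\alpha$ be a continuous $f$-invariant symplectic form. For every
$x\in\RR^d$ and every non-zero $v\in E^s$, the function
$u\mapsto R_\alpha(x;v,u)$ has no local maximum on $E^u$, strict or not.
\end{prop}

\begin{proof}
By the second identity in \eqref{eq R}, it suffices to find arbitrarily small
$u$ with $R_\alpha(x;v,u)>0$. Put
\[
p_k=\phi(A^kx),\qquad q_k=\phi(A^k(x+v)),\qquad \e_k=|q_k-p_k|.
\]
Then $\e_k>0$ and $\e_k\to0$ as $k\to+\infty$. Along a subsequence, $p_k\to p$
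in $\TT^d$, and $(q_k-p_k)/\e_k$ tends to a unit vector $e\in E^s_f(p)$.

By non-degeneracy, there is $e'\in E^u_f(p)$ with $\alpha_p(e,e')>0$. Choose
$r_k$ in the local unstable manifold of $p_k$ with $(r_k-p_k)/\e_k\to e'$. Then
$r_k=\phi(A^kx+u_k)$, where $u_k\in E^u$ and $u_k\to0$. By \eqref{eq R} and
Lemma \ref{lem small},
\[
R_\alpha(x;v,A^{-k}u_k)=R_\alpha(A^kx;A^kv,u_k)>0
\]
for large $k$ in the subsequence. Since $A^{-k}u_k\to0$, we are done.
\end{proof}

\subsection{Linear perturbations of cycle functions}

We now apply Proposition \ref{prop nomax} to $\omega+t\beta$ with $t$ large and
with a very long stable side.

\begin{prop}\label{prop linear}
For every $\gamma\in\ZZ^d$, every $x\in\TT^d$ and every linear function
$L:E^u\to\RR$,
\[
\cA_\gamma(x)\leq\max_{u\in E^u,\ |u|=1}\big[\cA_\gamma(x+u)+L(u)\big].
\]
\end{prop}

\begin{proof}
Both sides are continuous in $L$, so we may assume that $L\neq0$. Let
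$w\in E^s\setminus\{0\}$ be the vector with $\Omega(w,u)=L(u)$ for all
$u\in E^u$. For $j\geq1$, put $t_j=j\,(1+C(1/j))$. By \eqref{eq dense}, there is
$\delta_j\in\ZZ^d$ with $|\delta_j^u|<1/j$ and $|\delta_j^s-t_jw|<C(1/j)$. Thus
\begin{equation}\label{eq delta}
t_j\to+\infty,\qquad\delta_j^u\to0,\qquad\delta_j^s/t_j\to w .
\end{equation}
Let $a_j=\max\cA_{\delta_j}$. These numbers need not be bounded. The point is
that $\cA_{\delta_j}$ almost reaches its maximum in every small unstable ball.

\begin{claim}\label{claim homog}
For every $r>0$ and $y\in\TT^d$, there are $u_j\in B^u(r)$ with
$a_j-\cA_{\delta_j}(y+u_j)\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim homog}]
By \eqref{eq dense}, a maximum point of $\cA_{\delta_j}$ can be written as
$y+u_j+s_j$ with $u_j\in B^u(r)$ and $s_j\in B^s(C(r))$. By Lemma
\ref{lem cycle}(2),
\[
a_j-\cA_{\delta_j}(y+u_j)=T_{\rho_\beta}(y+u_j;s_j,-\delta_j^u).
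\]
The right side tends to $0$ by Lemma \ref{lem cycle}(1) and \eqref{eq delta}.
\end{proof}

Put $v_j=(\gamma+\delta_j)^s$, which is non-zero for large $j$. By Proposition
\ref{prop area} and Lemma \ref{lem cycle}(2),(3), the function
$u\mapsto t_j^{-1}R_{\omega+t_j\beta}(x;v_j,u)$ differs by a constant from
\[
\Phi_j(u)=\frac{\Omega(v_j,u)+\cA^\sigma_{\gamma+\delta_j}(x+u)}{t_j}
+\cA_\gamma(x+u)+\big[\cA_{\delta_j}(x+\gamma^s+u)-a_j\big].
\]
By \eqref{eq delta} and Lemma \ref{lem cycle}(4), the first term converges to
$L(u)$ uniformly on the closed unit ball of $E^u$. The term in brackets is
non-positive.

The form $\omega+t_j\beta$ is symplectic by Lemma \ref{lem pencil}. So, by
Proposition \ref{prop nomax}, the maximum of $\Phi_j$ on the closed unit ball is
attained on the unit sphere. Fix $0<r<1$, and take $u_j$ from Claim
\ref{claim homog} with $y=x+\gamma^s$. As $j\to+\infty$,
\[
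\inf_{|u|<r}\big[\cA_\gamma(x+u)+L(u)\big]-o(1)
\leq\Phi_j(u_j)\leq\max_{|u|=1}\Phi_j(u)
\leq\max_{|u|=1}\big[\cA_\gamma(x+u)+L(u)\big]+o(1).
\]
Letting $j\to+\infty$ and then $r\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm balanced}]
Let $K=M_\gamma(\rho_\beta)$ and $x\in K$. Suppose that $0$ is not in the convex
hull of the compact, possibly empty, set $\Sigma_K(x)$. Then some linear
function $L$ is negative on $\Sigma_K(x)$, and hence on an open neighborhood $O$
of $\Sigma_K(x)$ in the unit sphere.

For $u\in O$ we have $\cA_\gamma(x+u)\leq\cA_\gamma(x)$. On the rest of the
sphere, compactness gives $\cA_\gamma(x+u)\leq\cA_\gamma(x)-c$ for some $c>0$.
So for small $\e>0$,
\[
\cA_\gamma(x+u)+\e L(u)<\cA_\gamma(x)\qquad\text{whenever }|u|=1 .
\]
This contradicts Proposition \ref{prop linear}.
\end{proof}

\section{Balanced sets of totally irreducible automorphisms}\label{sec mart}

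This section is devoted to Theorem \ref{thm linear}. From now on $A$ is totally
irreducible.

\subsection{Equidistribution of backward iterates}

The arithmetic hypothesis enters only through the following lemma.

\begin{lem}\label{lem SML}
Let $\xi\in\ZZ^d$ and $u\in\RR^d$ be non-zero. Then $\xi\cdot A^{-k}u\neq0$ for
all large $k$.
\end{lem}

\begin{proof}
The sequence $\xi\cdot A^{-k}u$, $k\geq0$, satisfies a linear recurrence with
constant coefficients. By the Skolem--Mahler--Lech theorem \cite{Le53}, such a
sequence in a field of characteristic zero either has finitely many zeros or
vanishes on an infinite arithmetic progression $\{k_0+qj\ |\ j\geq0\}$.

In the second case, $A^{-k_0}u$ is orthogonal to all the integer vectors
$(A^{\top})^{-qj}\xi$ with $j\geq0$. These vectors span a non-zero rational
subspace invariant under $(A^\top)^{q}$. Since $A^q$ is irreducible, this
subspace is $\RR^d$. Hence $u=0$, a contradiction.
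\end{proof}

\begin{prop}\label{prop equi}
Every balanced set $K$ carries a Borel probability measure $\mu$ such that
$(A^{-k})_*\mu$ converges weakly to the Lebesgue measure as $k\to+\infty$.
\end{prop}

\begin{proof}
We first construct a random walk on $K$.

\begin{claim}\label{claim walk}
There is an ergodic stationary process $(X_j,Y_j)_{j\geq0}$ with $X_j\in K$ and
$Y_j\in E^u$ such that, almost surely,
\[
|Y_j|=1,\qquad X_{j+1}=X_j+Y_j,\qquad\EE[\,Y_j\,|\,X_j\,]=0 .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim walk}]
For each $x\in K$, choose a finitely supported probability measure on
$\Sigma_K(x)$ with mean zero. Starting from any point of $K$, these measures
define a random walk. Let $\nu_j$ be the joint law of its position at time $j$
and of its next step. It is a finitely supported measure on the compact set
\[
Z=\{(x,u)\ |\ x\in K,\ u\in\Sigma_K(x)\}.
\]
Let $\nu$ be a weak limit point of $\frac1m\sum_{j<m}\nu_j$. For every
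continuous function $g$ on $K$,
\[
\int\big(g(x+u)-g(x)\big)\,d\nu=0,\qquad\int g(x)\,u\,d\nu=0 .
\]
Disintegrate $\nu$ into measures $P_x$ over its marginal $\mu_0$ on $K$. By the
second identity, for $\mu_0$-almost every $x$, the measure $P_x$ is carried by
$\Sigma_K(x)$ and has mean zero. By the first identity, $\mu_0$ is stationary
for the Markov chain which moves from $x$ to $x+u$, where $u$ has law $P_x$.

Decompose $\mu_0$ into ergodic stationary measures. Almost every component gives
full measure to the points $x$ just described. Let $(X_j)$ be the chain started
from such a component, and let $Y_j$ be its steps. Since $E^u\cap\ZZ^d=\{0\}$,
the step $Y_j$ is a measurable function of $(X_j,X_{j+1})$. So the process
$(X_j,Y_j)$ is ergodic.
\end{proof}

Let $\mu$ be the law of $X_0$, and let $V\subset E^u$ be the linear span of the
support of the law of $Y_0$. Then $V\neq\{0\}$. On the dual space $V^*$,
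consider the quadratic forms
\[
Q(b)=\EE\big[b(Y_0)^2\big],\qquad Q_m(b)=\frac1m\sum_{j<m}b(Y_j)^2 .
\]
By the choice of $V$, there is $c>0$ with $Q(b)\geq c|b|^2$. By the ergodic
theorem,
\[
\eta_m:=\EE\Big[\max_{|b|=1}|Q_m(b)-Q(b)|\Big]\to0\qquad\text{as }m\to+\infty .
\]

Fix a non-zero $\xi\in\ZZ^d$. Define $\chi_k:\TT^d\to\mathbb C$ and $a_k\in V^*$
by
\[
\chi_k(x)=\exp(2\pi i\,\xi\cdot A^{-k}x),\qquad a_k(u)=2\pi\,\xi\cdot A^{-k}u .
\]
We must show that $\EE[\chi_k(X_0)]\to0$. Since $V\subset E^u$, we have
$|a_k|\to0$. By Lemma \ref{lem SML}, $a_k\neq0$ for large $k$, and we put
$b_k=a_k/|a_k|$.

The next computation is the second-order expansion behind the martingale central
limit theorem \cite{Bi61}. By stationarity and the zero mean of the steps,
\begin{align*}
0=\EE\big[\chi_k(X_{j+1})-\chi_k(X_j)\big]
&=\EE\big[\chi_k(X_j)\big(e^{ia_k(Y_j)}-1\big)\big]\\
&=-\tfrac12\,\EE\big[\chi_k(X_j)\,a_k(Y_j)^2\big]+O(|a_k|^3),
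\end{align*}
where the error is at most $|a_k|^3/6$ in absolute value. Hence
$\big|\EE[\chi_k(X_j)\,b_k(Y_j)^2]\big|\leq|a_k|$. We also have
$|\chi_k(X_j)-\chi_k(X_0)|\leq j|a_k|$. Averaging over $0\leq j<m$ gives
\[
\big|\EE[\chi_k(X_0)\,Q_m(b_k)]\big|\leq m|a_k| .
\]
Therefore
\[
c\,\big|\EE[\chi_k(X_0)]\big|\leq Q(b_k)\,\big|\EE[\chi_k(X_0)]\big|
\leq m|a_k|+\eta_m .
\]
Let $k\to+\infty$ and then $m\to+\infty$. Every non-zero Fourier mode of
$(A^{-k})_*\mu$ thus tends to $0$, which proves Proposition \ref{prop equi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm linear}}

By the Liv\v{s}ic theorem \cite[Theorem 19.2.1]{KH95}, a H\"older function with
zero sum over every periodic orbit of $A$ is the coboundary of a continuous
function. So it suffices to show that $\rho$ has the same average on all
periodic orbits. Suppose that two averages differ.

Replacing $A$ by $A^q$ and $\rho$ by $\sum_{i<q}\rho\circ A^i$ changes neither
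$E^u$ nor the cycle functions, and it preserves total irreducibility. So we may
assume that there are fixed points $p_0,p_1$ of $A$ with
\[
\rho(p_1)-\rho(p_0)=2\kappa>0 .
\]
Let $z\in\RR^d$ project to $p_1-p_0$. Then $A^kz\equiv z$ modulo $\ZZ^d$ for
every $k\in\ZZ$. For $N\geq0$, put
\[
g(x)=\rho(x+z)-\rho(x),\qquad G_N(x)=\sum_{j=0}^{N-1}g(A^{-j}x),\qquad
\gamma_N=z-A^Nz\in\ZZ^d .
\]
Note that $g$ has zero Lebesgue integral, while $G_N(p_0)=2\kappa N$.

\begin{claim}\label{claim Birkhoff}
There is $C_0>0$ such that $|\cA^\rho_{\gamma_N}-G_N|\leq C_0$ on $\TT^d$ for
every $N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim Birkhoff}]
Choose $C>0$ and $0<\theta<1$ with $|A^kz^s|,|A^{-k}z^u|\leq C\theta^k$ for
$k\geq0$. We follow the orbit of $\gamma_N^s=z^s-A^Nz^s$ in $\TT^d$.
\begin{itemize}
\item For $k\geq1$, the point $A^k\gamma_N^s$ is within $2C\theta^k$ of $0$.
\item For $0\leq j<N$, we have
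$A^{-j}\gamma_N^s\equiv z-A^{-j}z^u-A^{N-j}z^s$. This point is within
$C(\theta^j+\theta^{N-j})$ of $z$.
\item For $j\geq N$, we have
$A^{-j}\gamma_N^s\equiv-A^{-j}\gamma_N^u=A^{N-j}z^u-A^{-j}z^u$. This point is
within $2C\theta^{j-N}$ of $0$.
\end{itemize}
Since $\rho$ is H\"older continuous, the resulting errors in the series for
$\cA^\rho_{\gamma_N}$ have a sum bounded independently of $N$.
\end{proof}

\begin{claim}\label{claim K}
There is a balanced set $K$ such that $G_j(x)\geq\kappa j-2C_0$ for all $x\in K$
and all $j\geq0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim K}]
Let $m_N=\max G_N$. Then $m_N-\kappa N\geq\kappa N\to+\infty$. So there are
infinitely many $N$ such that
\begin{equation}\label{eq record}
m_N-\kappa N\geq m_i-\kappa i\qquad\text{for all }0\leq i\leq N .
\end{equation}
Take such an $N$, a point $x\in M_{\gamma_N}(\rho)$, and $0\leq j\leq N$. Claim
\ref{claim Birkhoff} gives $G_N(x)\geq m_N-2C_0$. Together with
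\eqref{eq record}, this yields
\[
G_j(x)=G_N(x)-G_{N-j}(A^{-j}x)\geq m_N-m_{N-j}-2C_0\geq\kappa j-2C_0 .
\]
Let $K$ be a Hausdorff limit of the sets $M_{\gamma_N}(\rho)$ along a sequence
of such $N$ tending to infinity. The inequalities pass to $K$.

It remains to check that $K$ is balanced. A point $x\in K$ is a limit of points
$x_N\in M_{\gamma_N}(\rho)$. By hypothesis and Carath\'eodory's theorem, $0$ is
a convex combination of $d+1$ unit vectors $u_{N,i}\in E^u$ with
$x_N+u_{N,i}\in M_{\gamma_N}(\rho)$. Along a subsequence, the vectors and the
coefficients converge. The limit vectors lie in $\Sigma_K(x)$, and $0$ is in
their convex hull.
\end{proof}

Let $\mu$ be the measure on $K$ given by Proposition \ref{prop equi}. Then
$\int g\circ A^{-j}\,d\mu$ tends to the Lebesgue integral of $g$, which is zero.
Hence $\frac1j\int G_j\,d\mu\to0$. But Claim \ref{claim K} gives
$\frac1j\int G_j\,d\mu\geq\kappa-2C_0/j$. This contradiction proves Theorem
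\ref{thm linear}. \qed

\begin{rmk}\label{rmk limit}
Theorem \ref{thm linear} fails when $A$ has a proper invariant subtorus of
positive dimension. Indeed, let $\rho$ be constant on the cosets of this
subtorus. Then each $M_\gamma(\rho)$ is a union of cosets. These cosets contain
unstable lines, so $M_\gamma(\rho)$ is balanced, although $\rho$ need not be
cohomologous to a constant. This is not a counterexample to Conjecture
\ref{conj}. It shows that the conclusion of Theorem \ref{thm balanced} alone
cannot decide the remaining homotopy classes.
\end{rmk}

\section{Conjugacies and suspension flows}\label{sec app}

\begin{proof}[Proof of Corollary \ref{cor conj}]
The difference of two cohomologous closed invariant forms is exact and
invariant, so it vanishes by Theorem \ref{main}. Hence
$\alpha\mapsto\Omega_\alpha$ embeds the space of continuous closed invariant
$2$-forms in the space of constant $A$-invariant $2$-forms. The eigenvalues of
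$A$ are simple and, since $A$ preserves $\Omega_\omega$, they form $n$ pairs
$\{\mu,\mu^{-1}\}$. An invariant form can pair two complex eigenvectors
non-trivially only if their eigenvalues form such a pair. So the latter space
has dimension $n$, which proves (1).

For (2), the form $h^*\omega'$ is continuous, closed and $f$-invariant. It is
cohomologous to $\omega$ because $h$ is homotopic to the identity. So it equals
$\omega$ by (1).

For (3), we use \cite[Corollary 1.7]{GRH26}. It states that a $C^1$ conjugacy
homotopic to the identity between two $C^\infty$, $2$-pinched, symplecto-rigid
Anosov symplectomorphisms of $(M,\omega)$ is $C^\infty$. Here $f$ and $g$ have
the same linearization, so both are symplecto-rigid by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor flow}]
The phase space is the quotient of $\TT^{2n}\times\RR$ by the map
$(x,t)\mapsto(f(x),t-r(x))$, and the flow is generated by $\partial_t$. Consider
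the one-form which vanishes on the two strong bundles and takes the value $1$ on
$\partial_t$. It is $C^1$ by assumption, and it is invariant under the flow. So
its lift is $dt+\eta$ for a $C^1$ one-form $\eta$ on $\TT^{2n}$. Invariance
under the gluing map gives
\[
f^*\eta-\eta=dr .
\]
Thus $d\eta$ is a continuous exact $f$-invariant $2$-form, and $d\eta=0$ by
Theorem \ref{main}. The class of $\eta$ in $H^1(\TT^{2n};\RR)$ is fixed by
$f^*$. It is therefore zero, because $A$ is hyperbolic. Writing $\eta=dg$, we
conclude that $r-(g\circ f-g)$ is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi61} P. Billingsley, The Lindeberg--L\'evy theorem for martingales,
\emph{Proc. Amer. Math. Soc.} 12 (1961), 788--792.

\bibitem{Fang03} Y. Fang, A remark about hyperbolic infranilautomorphisms,
\emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 769--772.

\bibitem{FH10} P. Foulon and B. Hasselblatt, Longitudinal foliation rigidity and
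Lipschitz-continuous invariant forms for hyperbolic flows, arXiv:1006.0676, 2010.

\bibitem{Fr77} J. Franks, Invariant sets of hyperbolic toral automorphisms,
\emph{Amer. J. Math.} 99 (1977), 1089--1095.

\bibitem{Go26} A. Gogolev, Rigidity from the strong unstable foliation for
higher-dimensional Anosov and partially hyperbolic flows, arXiv:2609.38787, 2026.

\bibitem{GRH26} A. Gogolev and F. Rodriguez Hertz, Symplecto-rigidity and
bootstrap for Anosov symplectomorphisms and contact Anosov flows,
arXiv:2609.10769, 2026.

\bibitem{Ham95} U. Hamenst\"adt, Invariant two-forms for geodesic flows,
\emph{Math. Ann.} 301 (1995), 677--698.

\bibitem{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KK96} A. Katok and A. Kononenko, Cocycles' stability for partially
hyperbolic systems, \emph{Math. Res. Lett.} 3 (1996), 191--210.

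\bibitem{Le53} C. Lech, A note on recurring series, \emph{Ark. Mat.} 2 (1953),
417--421.

\bibitem{Li04} C. Liverani, On contact Anosov flows, \emph{Ann. of Math.} 159
(2004), 1275--1312.

\bibitem{Ma78} R. Ma\~n\'e, Invariant sets of Anosov's diffeomorphisms,
\emph{Invent. Math.} 46 (1978), 147--152.

\end{thebibliography}

\end{document}
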